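# Birational projections from a line of determinantal threefolds of $\mathbb P^5$

Claude

*Autonomous unpublished manuscript*

## Introduction

By Ionescu's classification ([I], [I1]), the smooth non-degenerate threefolds of $\mathbb P^5$ with rational non-special hyperplane section form five families, one in each degree $d=3,\dots,7$. Mezzetti and Portelli ([MP]) determined which of them project birationally onto $\mathbb P^3$ from a line they contain, and described the inverse maps. Their sequel [MP1] constructs other parametrizations in degrees 6 and 7.

The proof in [MP], the only one known to us, works with plane models of the hyperplane sections. It uses the very ampleness criteria of Catanese and Franciosi, a degeneration argument and, in degree 6, the dual variety and a connectedness theorem of Debarre in $(\mathbb P^2)^{10}$. The purpose of this note is to obtain their theorem directly from the matrix defining the threefold, without any of these tools.

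**Theorem.** *Let $X\subset\mathbb P^5$ be any smooth member of the five families, and let $d$ be its degree. There is a line $L\subset X$ such that the projection $\pi_L:X\dashrightarrow\mathbb P^3$ is birational if and only if $d\le 6$.*

*For $d\le6$ one can choose $L$ so that $\pi_L^{-1}$ is given by the system $|\Sigma|$ of all surfaces of degree $d-1$ through a scheme $B$ as in the table, and $B$ is the base scheme of $|\Sigma|$. The blowing-up of $\mathbb P^3$ along $B$ is the blowing-up of $X$ along $L$. The restriction of $|\Sigma|$ to a general plane parametrizes a general hyperplane section of $X$ through $L$.*

| Variety | $d$ | $\deg\Sigma$ | Base scheme $B$ |
|---|---|---|---|
| $\mathbb P^2\times\mathbb P^1$ | 3 | 2 | a line and a point outside it |
| Del Pezzo | 4 | 3 | a quintic curve of genus 2 |
| Castelnuovo | 5 | 4 | $B_1^{(1)}\cup B_2$, where $B_1$ is a line, $B_2$ has degree 7 and genus 3, and $\deg(B_1\cap B_2)=5$ |
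| Bordiga scroll | 6 | 5 | $B_1^{(1)}\cup B_2$, where $B_1$ is a cubic of genus 0, $B_2$ is a smooth rational curve of degree 7, and $\deg(B_1\cap B_2)=12$ |

The genera are arithmetic, and $B_1^{(1)}$ is the first infinitesimal neighbourhood of $B_1$.

The method is as follows. Each $X$ is the degeneracy locus of a map of vector bundles, whose image along $X$ is a vector bundle $\mathcal G$ (§1). For $d\ge4$, the projection $\pi_L$ is birational exactly when the degree of $\mathcal G|_L$ equals its rank (§2). In degree 5 a suitable line lies on a cubic surface (§3). In degree 6 the criterion asks for a block of zeros in a matrix, which a dimension count provides (§4). In degree 7 it is incompatible with skew-symmetry (§5). The first assertion of the Theorem needs only 1.1, 2.1, 2.3, 3.1, 4.1, 4.2 and 5.1. The remaining statements compute $B$ by Cramer's rule and recover the exceptional divisors found in [MP].

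Some ingredients are borrowed. The cases $d=3,4$, including the inversion by linear equations, are classical ([SR]). The choice of the line for $d=5$ is that of [MP, Prop. 3.6], which was inspired by Morin ([M]). The dimension count in Lemma 4.1 is the usual one for subrepresentations of quivers ([S], [DSW]), and the pencils of matrices it produces are known as compression spaces (see [CI]). No result of [MP] is assumed. The converse problem of [MP, §7] is a separate question, which we do not treat.

The ground field $k$ is algebraically closed of characteristic zero. We call a line $L\subset X$ *good* if $\pi_L$ is birational onto $\mathbb P^3$.

## 1.- Preliminaries.

We start from the standard equations of the five threefolds, which are also the starting point of [MP] (see [O], [DP]). The scheme $X$ is defined by the maximal minors of a map
$$\alpha:\mathcal O_{\mathbb P^5}^{\,r}\longrightarrow\mathcal F,\qquad \operatorname{rk}\mathcal F=r+1,$$
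with the following data. The last column is the Palatini scroll.

| $d$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| $r$ | 2 | 1 | 2 | 3 | 4 |
| $\mathcal F$ | $\mathcal O(1)^3$ | $\mathcal O(2)^2$ | $\mathcal O(1)^2\oplus\mathcal O(2)$ | $\mathcal O(1)^4$ | $\Omega^1(2)$ |

Note that for $d\ge4$ we always have $r=d-3$ and $c_1(\mathcal F)=4H$, where $H$ is the hyperplane class.

**Lemma 1.1.** *The rank of $\alpha$ is at least $r-1$ at every point. Hence $\mathcal G:=\operatorname{im}(\alpha|_X)$ is a subbundle of $\mathcal F|_X$ of rank $r-1$. If $d\ge4$, then $K_X=c_1(\mathcal G)-2H$.*

*Proof.* At a point where the rank is at most $r-2$, all maximal minors vanish to second order. This is impossible because $X$ is smooth.

Near a point of $X$, therefore, $\alpha$ is the direct sum of an identity matrix and a column whose two entries generate the ideal of $X$. So the derivative of $\alpha$ identifies the normal bundle $N_X$ with $\mathcal Hom(\mathcal K,\mathcal F|_X/\mathcal G)$, where $\mathcal K$ is the line bundle $\ker(\alpha|_X)$. Since $c_1(\mathcal K)=-c_1(\mathcal G)$, we get $c_1(N_X)=c_1(\mathcal F)+c_1(\mathcal G)$. Adjunction gives the formula. $\square$

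We shall use two classical facts.

(a) *The Hilbert–Burch theorem* ([E, Thm. 20.15]). Suppose that the maximal minors of a homogeneous $2\times3$ matrix of forms of positive degree on $\mathbb P^3$ have no common factor. Then they generate the homogeneous ideal of an arithmetically Cohen–Macaulay curve, and the two rows are a basis of their syzygies. Such a curve has no embedded or isolated points, so it equals any one-dimensional closed subscheme of it that has the same degree.

(b) *Lines on a smooth cubic surface* ([H, V.4]). Every such line has self-intersection $-1$ and is disjoint from some other line of the surface. The planes through it cut residually the fibres of a conic bundle over $\mathbb P^1$.

## 2.- The projection from a line and its inverse.

Let $L\subset X$ be a line, and let $\tilde X$ be the blowing-up of $X$ along $L$, with exceptional divisor $E$. The projection becomes a morphism $v:\tilde X\to\mathbb P^3$, which pulls a plane back to $H-E$. We have the usual relations
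$$H^3=d,\qquad H^2E=0,\qquad HE^2=-1,\qquad E^3=-\deg N_{L/X}=K_X\cdot L+2 .$$

**Proposition 2.1.** *Let $d\ge4$. Then $L$ is good if and only if $\deg\mathcal G|_L=\operatorname{rk}\mathcal G$.*

*Proof.* By Lemma 1.1, $E^3=\deg\mathcal G|_L$ and $\operatorname{rk}\mathcal G=d-4$. Therefore
$$\deg v=(H-E)^3=d-3-E^3=1+\operatorname{rk}\mathcal G-\deg\mathcal G|_L .\qquad\square$$

We use coordinates $(u,y)=(u_0,u_1,y_0,\dots,y_3)$ in which $L=\{y=0\}$ and $\pi_L(u,y)=y$.

**Proposition 2.2.** *Let $L$ be good. Assume that, for general $y\in k^4$,*
$$(u,y)\in X\iff A(y)\,(u_0,u_1,1)^T=0,$$
*where $A$ is a $2\times3$ matrix of forms whose rows have degrees $(a,a,a+1)$ and $(b,b,b+1)$, with $a,b\ge1$ and $a+b=d-2$. Let $(\Psi_0,\Psi_1,\Phi)$ be the vector of signed maximal minors of $A$. Then:*

(i) *These minors generate the homogeneous ideal of an arithmetically Cohen–Macaulay curve $B$ of degree $(d-1)(d-2)-ab$. The map $\pi_L^{-1}$ is given by all surfaces of degree $d-1$ through $B$, and $B$ is its base scheme.*

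(ii) *The morphism $v$ is the blowing-up of $\mathbb P^3$ along $B$.*

(iii) *The only surface contracted by $\pi_L^{-1}$ is $\{\Phi=0\}$. It is an integral rational ruled surface of degree $d-2$, with image $L$. The surfaces contracted by $\pi_L$ are the components of $X\cap\{\Phi(y)=0\}$.*

(iv) *The map $\pi_L^{-1}$ takes a general plane birationally onto a general hyperplane section through $L$.*

*Proof.* (i) For general $y$ the two linear equations have exactly one solution $u$. So $\Phi\ne0$, and Cramer's rule gives
$$\pi_L^{-1}(y)=(\Psi_0:\Psi_1:y_0\Phi:y_1\Phi:y_2\Phi:y_3\Phi).\tag{1}$$
These forms have degree $d-1$. The image of a general line has degree $H(H-E)^2=d-1$ as well, so they have no common factor. Now (a) applies and gives the resolution
$$0\to\mathcal O(1-d-a)\oplus\mathcal O(1-d-b)\to\mathcal O(1-d)^2\oplus\mathcal O(2-d)\to\mathcal I_B\to0,\tag{2}$$
from which the degree of $B$ follows. The forms in (1) span the part of degree $d-1$ of the ideal $(\Psi_0,\Psi_1,\Phi)$, and they generate the sheaf $\mathcal I_B$.

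(ii) Both blowing-ups are the closure of the graph of $\pi_L$.

(iii) By (1), the identities $\Phi u_i=\Psi_i$ hold on $X$. Hence $\pi_L$ is an isomorphism between the open sets $\{\Phi\ne0\}$ of $X$ and of $\mathbb P^3$, and it maps the rest of $X\setminus L$ into $B$.

Over $\mathbb P^3\setminus B$ the map $v$ is an isomorphism. There $E$ is defined by the forms $y_i\Phi$, that is, by $\Phi$. So the scheme $\{\Phi=0\}\setminus B$ is an open subset of $E$. Finally, $E$ is a $\mathbb P^1$-bundle over $L$, and $v$ maps its fibres to lines.

(iv) A general hyperplane through $L$ contains no component of $X\cap\{\Phi=0\}$, so this follows from the isomorphism of open sets above. $\square$

**2.3.** *The threefolds of degree 3 and 4.*

For $\mathbb P^2\times\mathbb P^1$, write the two columns of $\alpha$ as $(u_0,u_1,y_0)$ and $(y_1,y_2,y_3)$. The line $L=\{y=0\}$ lies on $X$, and $\pi_L$ has the inverse (1) with
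$$(\Psi_0,\Psi_1,\Phi)=(y_0y_1,\ y_0y_2,\ y_3).$$
These three forms generate $(y_0,y_3)\cap(y_1,y_2,y_3)$, the ideal of a line and a point outside it. The proofs of (ii)–(iv) apply unchanged. The contracted divisor $X\cap\{y_3=0\}$ consists of a quadric and a plane.

For $d=4$, the two quadrics defining $X$ restrict to cones with vertex $x$ on the tangent space $T_xX\simeq\mathbb P^3$. So $X$ contains a line through any point $x$. Since $\mathcal G=0$, every line $L\subset X$ is good. The two quadrics vanish on $L$, so they have degree at most one in $u$, and Proposition 2.2 applies with $a=b=1$. By (2), $B$ has degree 5 and genus 2. The contracted divisor $X\cap\{\Phi=0\}$ has degree 8.

## 3.- The Castelnuovo threefold.

In this section $d=5$ and
$$\alpha=\begin{pmatrix}y_0&y_1\\u_0&u_1\\Q_0&Q_1\end{pmatrix},$$
where $y_i,u_i$ are linear and $Q_0,Q_1$ are quadratic. By Lemma 1.1 the six entries have no common zero. Since two conics in a plane always meet, the four linear forms are independent. They define a line $L'\subset X$.

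**Lemma 3.1.** *After row operations and a choice of the coordinates $y_2,y_3$, the sections*
$$T=X\cap\{u_0=u_1=0\},\qquad T'=X\cap\{y_0=y_1=0\}$$
*are smooth cubic surfaces, and $Q_0,Q_1$ vanish on $L=\{y=0\}$. The line $L$ is good.*

*Proof.* Setting a nonzero combination of the first two rows equal to zero defines a $\mathbb P^3$, in which $X$ cuts a cubic surface. For instance, $T'$ has equation $u_0Q_1-u_1Q_0=0$. These cubics are smooth along $L'$, because $Q_0,Q_1$ have no common zero there. Outside $L'$ they are the fibres of the morphism $(y_0:u_0)=(y_1:u_1)$ to $\mathbb P^1$. So the general one is smooth, and we may assume that $T$ and $T'$ are.

By (b), there is a line $L\subset T'$ disjoint from $L'$. Then $u_0,u_1$ are coordinates on $L$, and we complete $y_0,y_1$ to a set of equations $y_0,\dots,y_3$ of $L$. On $L$ we have $u_0Q_1=u_1Q_0$, so $(Q_0,Q_1)=\ell\cdot(u_0,u_1)$ there, with $\ell$ linear in $u$. Subtract $\ell$ times the second row from the third. Now only the second row is nonzero on $L$. Thus $\mathcal G|_L=\mathcal O_L(1)$, and Proposition 2.1 applies. $\square$

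**Theorem 3.2.** *For this line the conclusions of Proposition 2.2 hold, and $B=B_1^{(1)}\cup B_2$. Here $B_1$ is a line, $B_2$ is a curve of degree 7 and genus 3, and $B_1\cap B_2$ is finite of length 5.*

*Proof.* Put $J=(y_0,y_1)$. Since $Q_0,Q_1$ vanish on $L$, we can write
$$y_0Q_1-y_1Q_0=f_0u_0+f_1u_1+c,\qquad f_0,f_1,c\in J\subset k[y].$$
Where the first row of $\alpha$ is nonzero, $X$ is defined by the two minors involving that row. So Proposition 2.2 applies with
$$A=\begin{pmatrix}y_1&-y_0&0\\f_0&f_1&c\end{pmatrix},\qquad (a,b)=(1,2).$$
Thus $\Phi=y_0f_0+y_1f_1$, the ideal $I_B=(y_0c,y_1c,\Phi)$ lies in $J^2$, and $\deg B=10$.

Identify the target $\mathbb P^3$ with $\{u=0\}$. Then $T=\{c=0\}$, and $J$ defines the line $B_1=L'\subset T$. As $T$ is smooth, $c\notin J^2$. Therefore $\Phi$ cuts on $T$ a divisor $2B_1+B_2$, where $B_2$ is effective of class $3h-2B_1$ and $h=-K_T$ is the plane section. From $h^2=3$, $h\cdot B_1=1$ and $B_1^2=-1$ we obtain
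$$h\cdot B_2=7,\qquad B_1\cdot B_2=5,\qquad 2p_a(B_2)-2=2(h-B_1)\cdot B_2=4 .$$

The line $B_1$ is not a component of $B_2$. Otherwise $B_2-B_1\in|3(h-B_1)|$ would be a sum of three fibres of the conic bundle in (b). This would give $\Phi=\lambda c+\phi(y_0,y_1)$, with $\lambda\in k$ and $\phi$ a binary cubic. Since $c\notin J^2$ we would have $\lambda=0$, contradicting the integrality of $\Phi$.

Thus $B_1^{(1)}\cup B_2$ is a subscheme of $B$ of degree $3+7=10$. By (a), it equals $B$. $\square$

**Remark 3.3.** The planes through $B_1$ cut on $B_2$ a pencil of degree $(h-B_1)\cdot B_2=2$, its hyperelliptic pencil.

The contracted divisor $X\cap\{\Phi=0\}$ has degree 15. It contains $T'$ exactly twice, because $\Phi\in J^2$ and its restriction to $T$ contains $B_1=T\cap T'$ exactly twice. The residual surface has degree 9. It is swept out by lines meeting $L$, since outside $T'$ the fibres of $\pi_L$ are given by linear equations.

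## 4.- The Bordiga scroll.

In this section $d=6$, and $\alpha$ is a $4\times3$ matrix of linear forms. Its columns are three linear maps $k^6\to k^4$.

**Lemma 4.1.** *For any three linear maps $M_0,M_1,M_2:k^6\to k^4$ there are two-dimensional subspaces $U\subset k^6$ and $S\subset k^4$ such that $M_iU\subset S$ for all $i$.*

*Proof.* The triples of maps form the affine space $k^{72}$. The pairs $(U,S)$ form a product of Grassmannians of dimension $8+4=12$, and each pair imposes $3\cdot2\cdot2=12$ independent linear conditions on the triple. So the incidence variety is irreducible of dimension 72 and proper over $k^{72}$. By the theorem on the dimension of fibres, it maps onto $k^{72}$ as soon as one fibre has an isolated point.

Write $x\in k^6$ as $(x_0,x_1,x_2)$ with $x_i\in k^2$, and take
$$M_0x=(x_0,0),\qquad M_1x=(0,x_1),\qquad M_2x=(0,x_2).$$
Consider the open subset of this fibre where $M_0$ is injective on $U$. There $S=k^2\oplus0$, which forces $U=\{x_1=x_2=0\}$. So this open subset is a single point. $\square$

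**Corollary 4.2.** *Every Bordiga scroll contains a good line.*

*Proof.* Apply Lemma 4.1 to the columns of $\alpha$, and let $L=\mathbb P(U)$. On $L$ the image of $\alpha$ lies in $S\otimes\mathcal O_L(1)$. Hence $L\subset X$, and $\mathcal G|_L=S\otimes\mathcal O_L(1)$ by Lemma 1.1. This bundle has rank 2 and degree 2, so Proposition 2.1 applies. $\square$

To find $B$, we put $\alpha$ in normal form. After row operations, its first two rows vanish on $L$ and the last two give a surjection $\mathcal O_L^3\to\mathcal O_L(1)^2$. Such a surjection is unique up to changes of bases. Indeed, its dual has cokernel $\mathcal O_L(2)$, and taking cohomology identifies $\mathcal O_L^3\to\mathcal O_L(2)$ with the evaluation map of $H^0(\mathcal O_L(2))$. We may therefore assume
$$\alpha=\begin{pmatrix}N(y)\\P(u)+R(y)\end{pmatrix},\qquad P(u)=\begin{pmatrix}u_0&u_1&0\\0&u_0&u_1\end{pmatrix},$$
where $N$ and $R$ are $2\times3$ matrices of linear forms in $y$.

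Multiplication by $z=(s^2,st,t^2)^T$ turns the rows of $\alpha$ into four binary quadrics in $s,t$:
$$n_1,\qquad n_2,\qquad p_1+s\ell,\qquad p_2+t\ell .$$
Here $\ell=u_0s+u_1t$, and $n_i,p_i$ depend linearly on $y$. Eliminating $\ell$ from the last two gives the binary cubic $m=tp_1-sp_2$.

**Lemma 4.3.**

(i) *For each $y\ne0$, the binary forms $n_1,n_2,m$ have no common quadratic factor. In particular $N(y)\neq0$.*

(ii) *For each $(s,t)\ne0$, the four entries of $\alpha z$ are independent linear forms. Hence so are $n_1,n_2,m$.*

*Proof.* (i) Suppose that $e$ is such a factor, and write $m=e(\lambda_1t-\lambda_2s)$. Then $t(p_1-\lambda_1e)=s(p_2-\lambda_2e)$. So for a suitable $u$ we have $p_1+s\ell=\lambda_1e$ and $p_2+t\ell=\lambda_2e$. At the point $(u,y)$ all four rows are multiples of $e$, which contradicts Lemma 1.1.

(ii) Otherwise row and column operations make the entry $\alpha_{11}$ identically zero. The other five entries of the first row and first column have a common zero in $\mathbb P^5$, and this point lies on $X$. The three maximal minors involving the first row vanish there to second order. Only one minor remains, so $X$ is singular at that point, a contradiction. $\square$

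**Theorem 4.4.** *For the line $L$ the conclusions of Proposition 2.2 hold, and $B=B_1^{(1)}\cup B_2$. Here $B_1$ is a cubic of genus 0, $B_2$ is a smooth rational curve of degree 7, and $B_1\cap B_2$ is finite of length 12.*

*Proof.* Let $q=(q_0,q_1,q_2)^T$ be the vector of signed maximal minors of $N$. If $N(y)$ has rank 1, the condition $(u,y)\in X$ is a single equation in $u_0,u_1$, which cannot have exactly one solution. So $N(y)$ has rank 2 for general $y$. When the rank is 2, the kernel of $N(y)$ is spanned by $q(y)$, and $(u,y)\in X$ if and only if $(P(u)+R(y))\,q(y)=0$. Thus Proposition 2.2 applies with
$$A=\begin{pmatrix}q_0&q_1&R_1q\\q_1&q_2&R_2q\end{pmatrix},\qquad (a,b)=(2,2),$$
where $R_1,R_2$ are the rows of $R$. In particular $\Phi=q_0q_2-q_1^2$ and $\deg B=16$.

Let $B_1$ be defined by $q=0$. Every entry of $A$ lies in its ideal, so $B_1^{(1)}\subset B$. Hence the $q_i$ have no common factor, and $B_1$ is a cubic of genus 0 by (a). Since $N$ vanishes nowhere, $B_1$ is locally defined by two equations. Its conormal sheaf is then locally free of rank 2, so $\deg B_1^{(1)}=9$.

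By Lemma 4.3(ii), the equations $n_1=n_2=m=0$ define the graph of a morphism $\beta:\mathbb P^1\to\mathbb P^3$. By Cramer's rule, $\beta$ is given by forms of degree $2+2+3=7$ with no common zero. By Lemma 4.3(i), its scheme-theoretic fibres have length at most 1. So $\beta$ is an embedding, and its image $B_2$ is a smooth rational curve of degree 7. In particular $B_2\not\subset B_1$.

Along $B_2$ we have $Nz=0$. Therefore $q\circ\beta=g\,z$ for a nonzero binary form $g$ of degree $14-2=12$. The scheme $B_1\cap B_2$ is the divisor of $g$, so it has length 12. Moreover, along $B_2$,
$$(t,-s)\,A=(0,\ 0,\ gm)=0,$$
so $B_2\subset B$. Thus $B_1^{(1)}\cup B_2$ is a subscheme of $B$ of degree $9+7=16$. By (a), it equals $B$. $\square$

**Remark 4.5.** The kernel of $\alpha$ defines the scroll map $\kappa:X\to\mathbb P^2$. Since $N\kappa=0$, we have $q=\gamma\kappa$ on $X$, for a section $\gamma$ of $\mathcal K(2)$. So $\Phi=\gamma^2(\kappa_0\kappa_2-\kappa_1^2)$, and the contracted divisor, of degree 24, splits accordingly as $2F'+F$.

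The surface $F$ is the union of the lines $\{\alpha z=0\}$. By Lemma 4.3(ii), it is the projectivized kernel of a surjection $\mathcal O^6\to\mathcal O(2)^4$ on $\mathbb P^1$. Hence it is a rational scroll of degree 8. It has $L$ as a section, so it is of type $(1,7)$, and it is contracted to $B_2$.

It follows that $F'$ also has degree 8. Outside $F$, the equation $P(u)\kappa=-R(y)\kappa$ determines $u$. So $F'$ is birational to the $\mathbb P^1$-bundle $\{(y,\kappa):y\in B_1,\ N(y)\kappa=0\}$ over $B_1$, and its components are rational.

## 5.- The Palatini scroll.

In this section $d=7$. Write $\mathbb P^5=\mathbb P(V)$, the space of lines in $V$. By the Euler sequence, $\Omega^1(2)$ is a subbundle of $V^*\otimes\mathcal O(1)$, and its global sections are the skew-symmetric forms on $V$. Thus $\alpha$ is given by four such forms $\omega_1,\dots,\omega_4$, and its image at $[x]$ is spanned by the linear forms $\omega_i(x,\cdot)$ (see [O], [FM]).

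**Theorem 5.1.** *A Palatini scroll contains no good line.*

*Proof.* Suppose that $L=\mathbb P(U)$ is good. By Proposition 2.1, $\mathcal G|_L(-1)$ is a subbundle of $V^*\otimes\mathcal O_L$ of rank 3 and degree 0. The associated map from $L$ to the Grassmannian has degree 0, so it is constant. In other words, the three-dimensional space
$$W=\{w\in V:\ \omega_i(x,w)=0\ \text{ for all } i\}$$
is the same for all nonzero $x\in U$.

By skew-symmetry $x\in W$, so $U\subset W$. As $U$ has codimension 1 in $W$ and $\omega_i(U,W)=0$, every $\omega_i$ vanishes identically on $W$. On the plane $\mathbb P(W)$ the map $\alpha$ therefore factors through
$$\mathcal O^4\longrightarrow W^\perp\otimes\mathcal O(1),$$
a $3\times4$ matrix of linear forms. The $3\times4$ matrices of rank at most 2 form a cone of codimension 2. So $\alpha$ has rank at most 2 at some point of this plane, contradicting Lemma 1.1. $\square$

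Together with 2.3 and Theorems 3.2 and 4.4, this proves the Theorem of the Introduction.
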